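\documentclass[prl,aps,reprint,a4paper,floatfix]{revtex4-2}
\usepackage{times}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\finis}{\hfill$\square$}

\begin{document}

\title{Bipartite Perfect Quantum Strategies with the Fewest Inputs:\\ Outcomes, Entanglement, and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bipartite perfect quantum strategy (BPQS) wins with certainty a nonlocal game that classical players cannot always win. Each player needs at least three inputs, and it was recently proven that a player with three inputs needs some measurement with at least four outcomes. The magic-square correlation meets both bounds. Here, we show that three inputs force much more. First, the two smallest numbers of outcomes, $m\le n$, must satisfy $(m-1)(\sqrt n-1)>2$, and every such pair occurs. Second, the reduced state must have purity at most $1/4$. Third, if both players have three inputs, the magic-square correlation is the {\em only} BPQS of two ququarts, for any state and any number of outcomes. It is also the only one with four outcomes and a maximally entangled state of any dimension. Finally, we prove that the least number of inputs that a player can have in a qutrit-qutrit BPQS is four. We give such a strategy with $4\times12$ inputs whose rays do not form a Kochen-Specker set.
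\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Introduction---}In a nonlocal game, two separated players, Alice and Bob, receive inputs $x\in X$ and $y\in Y$ and return outputs $a\in A$ and $b\in B$. A quantum correlation $p(a,b|x,y)$ is a {\em bipartite perfect quantum strategy} (BPQS) if it wins with probability one some game that cannot be won with probability one classically. The first examples \cite{Stairs,HR} were built from Kochen-Specker (KS) sets. BPQSs are exactly the quantum correlations with no local fraction \cite{Liu}, and perfect strategies underlie the advantage of shallow quantum circuits \cite{BGK} and the proof of MIP$^*$=RE \cite{MIP}.

The best-known BPQS is the magic-square correlation \cite{Cabello01,Aravind}. Alice receives a row of a $3\times3$ table and fills it with three signs whose product is $+1$. Bob receives a column and fills it with three signs whose product is $-1$. A pair of outputs has probability $1/8$ if the two agree on the common cell, and probability $0$ otherwise. Thus $|X|=|Y|=3$ and $|A|=|B|=4$. Two maximally entangled ququarts produce this correlation.

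Two inputs for a player are never enough \cite{GMS}. Cabello \cite{Cabello25} excluded three inputs and three outputs for maximal observables and conjectured that the simplest BPQS is the magic-square correlation. Zambrini Cruzeiro and Cabello \cite{ZC} have now proven that its Bell scenario is minimal: a player with three inputs cannot have two measurements with at most three outcomes each. As they point out, their result does not show that the correlation is unique, does not require every measurement to have four outcomes, and does not address the dimension. This leaves three problems.

{\em Problem 1---}How many outcomes do the individual measurements of a player with three inputs need? For instance, are $(3,4,4)$ outcomes enough?

The smallest system that admits a BPQS is a pair of qutrits \cite{BMT}. The qutrit strategy with $9\times7$ inputs of Ref.~\cite{Cabello25} has been superseded by one with $5\times9$ inputs \cite{CabelloKS}. Renner {\em et al.}\ \cite{Renner} showed that four inputs suffice for Alice if Bob has up to $81$.

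{\em Problem 2---}What dimension and how much entanglement do three inputs require? Are three inputs possible with qutrits?

Every perfect strategy for the magic-square {\em game} is known to be essentially the standard one \cite{Wu}. This says nothing about the other games of the same size.

{\em Problem 3---}Is the magic-square correlation the only simplest BPQS?

Here, we answer Problem~1 with a condition that is necessary and sufficient for the two smallest numbers of outcomes, and we solve Problem~2. We answer Problem~3 in the affirmative for all states of two ququarts, which covers the maximal observables assumed in Ref.~\cite{Cabello25}, and for maximally entangled states of every dimension. Hilbert spaces are finite dimensional throughout. Unless we say otherwise, states may be mixed and measurements are arbitrary positive operator-valued measures (POVMs).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

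{\em Three inputs require twelve outcomes---}All our proofs start from the zeros of the correlation.

{\em Definition 1 (Exclusion)---}Outcome $a$ of $x$ and outcome $b$ of $y$ are {\em compatible} if $p(a,b|x,y)>0$. A {\em choice} consists of one outcome for each of Alice's inputs. Bob's input $y$ {\em excludes} a choice if no outcome of $y$ is compatible with all the chosen outcomes.

A quantum correlation is a BPQS if and only if no deterministic local assignment avoids all its zeros \cite{Liu}. Bob can select his outputs separately for each $y$, so this holds if and only if {\em every choice is excluded by some $y$}. The same is true with the players exchanged. This is the antidistinguishability criterion of Ref.~\cite{Renner}, which is also the starting point of Ref.~\cite{ZC}.

When Alice has three inputs, we write her measurements as $\{P_i\}$, $\{Q_j\}$, and $\{R_k\}$. If $y$ excludes $(i,j,k)$, then the effects of $y$ can be grouped into three operators,
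\begin{equation}
\label{F}
F_1+F_2+F_3=\id,
\end{equation}
which are incompatible with $i$, $j$, and $k$, respectively.

When the state is maximally entangled, we transpose Alice's effects in the Schmidt basis, so that all effects act on one space. Effects $P$ of Alice and $E$ of Bob then have joint probability $\tau(PE)$, where $\tau$ is the normalized trace. They are compatible if and only if $PE\neq0$.

{\em Theorem 1---}Suppose that a player in a BPQS has three inputs, with $m\le n\le n'$ outcomes of nonzero probability. Then
\begin{equation}
\label{main}
(m-1)(\sqrt n-1)>2.
\end{equation}
That is, $m=2$ and $n\ge10$, or $m=3$ and $n\ge5$, or $m\ge4$. Conversely, for all $m\le n$ satisfying \eqref{main}, such a BPQS exists with $n'=(mn)^2$.

{\em Proof---}Merge outcomes of probability zero into other outcomes. By purification and Naimark dilation, we may take the state $\psi$ to be pure and all measurements to be projective. Let $\{P_i\}$ have $m$ outcomes, let $\{Q_j\}$ have $n$, and put $s=\sqrt n$. For each choice $(i,j,k)$, define
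\begin{equation}
\begin{gathered}
v_1=R_k(\id+sQ_j)P_i\psi,\\
v_2=sR_kQ_j\psi,\qquad v_3=R_k\psi.
\end{gathered}
\end{equation}
(Related operators are used to build joint measurements in the study of incompatibility \cite{DFK}.) The projectors in \eqref{F} commute with Alice's operators, so $F_lv_l=0$ for $l=1,2,3$. Splitting each inner product according to \eqref{F} gives
\begin{align}
D_{ijk}:={}&\|v_2-v_3\|^2+\|v_1\|^2-2\,\mathrm{Re}\langle v_1|v_2+v_3\rangle\nonumber\\
={}&\|F_1(v_2-v_3)\|^2+\|F_2(v_1-v_3)\|^2\nonumber\\
&+\|F_3(v_1-v_2)\|^2\ \ge\ 0.
\label{D}
\end{align}
We now sum the first line over $i,j,k$. The sum over $k$ removes $R_k$. Moreover, $\sum_j(sQ_j\pm\id)^2=(2n\pm2s)\id$ and $\sum_iv_1=v_2+v_3$. Hence
\begin{align}
\sum_{ijk}D_{ijk}&=m(2n-2s)+(2n+2s)-2(2n+2s)\nonumber\\
&=2s\,[(m-1)(s-1)-2],
\end{align}
and so $(m-1)(s-1)\ge2$.

Suppose that equality holds. Then $m\ge2$ and every $D_{ijk}$ vanishes. By \eqref{D}, both $F_1$ and $F_3$ annihilate $v_2-v_1-v_3$. This vector therefore lies in the range of $F_2$, and it is orthogonal to $MQ_j\psi$ for every operator $M$ of Alice. Summing over $k$,
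\begin{equation}
[sQ_j-\id-(\id+sQ_j)P_i]\psi\ \perp\ MQ_j\psi.
\end{equation}
Subtracting the same relation for some $i'\ne i$ shows that $(\id+sQ_j)(P_i-P_{i'})\psi\perp MQ_j\psi$. With $M=(\id+sQ_j)^{-1}P_i$, this reads $\langle\psi|Q_jP_i|\psi\rangle=0$. Summing over $i$ and $j$ gives $1=0$. This proves \eqref{main}.

For the converse, let $\{|f_l\rangle\}$ be the Fourier basis of $\mathbb C^m$. On $\mathbb C^m\otimes\mathbb C^n$, define the projective measurements
\begin{equation}
P_i=|i\rangle\langle i|\otimes\id,\quad
Q_j=\sum_{l=0}^{m-1}|f_l\rangle\langle f_l|\otimes|j+l\rangle\langle j+l|,
\end{equation}
with addition modulo $n$. Since $m\le n$, we have $Q_jP_iQ_j=Q_j/m$. In particular, the ranges of $P_i$ and $Q_j$ intersect trivially, so the projector $K$ onto their common kernel has $\tau(K)=\kappa:=1-1/m-1/n$. For real $t$, let
\begin{equation}
J=\frac{m}{m-1}(\id-P_i)Q_j+tK.
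\end{equation}
Then $P_iJ=0$, $Q_j(\id-J)=0$, $\tau(J)=1/n+t\kappa$, and $J^\dagger J=\frac{m}{m-1}Q_j+t^2K$. Therefore,
\begin{equation}
\label{J}
\tau[J^\dagger(\id-J)]=t(1-t)\kappa-\frac1{(m-1)n}.
\end{equation}
In each of the three cases listed in the theorem, $\kappa(m-1)n\ge4$. We can thus fix $t$ so that \eqref{J} vanishes.

Take as local Hilbert space the space of operators on $\mathbb C^m\otimes\mathbb C^n$, with inner product $\tau(U^\dagger V)$, and let the state be maximally entangled. Alice's first two measurements are left multiplication by $P_i$ and by $Q_j$. Her third is an orthonormal basis of $(mn)^2$ unitaries $U_k$, for example, the Weyl operators. For each $(i,j,k)$, the vectors $JU_k$ and $(\id-J)U_k$ are orthogonal. Give Bob the measurement formed by the projectors onto these two vectors and onto the complement of their span. The first outcome is incompatible with $i$ and the second with $j$. The third is incompatible with $k$, because $U_k$ is the sum of the two vectors. Hence every choice is excluded. \finis

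The theorem of Ref.~\cite{ZC} is the case $m\le n\le3$. Theorem~1 also rules out $(3,4,n')$ and $(2,9,n')$ for every $n'$, and it shows that $(3,5,n')$ and $(2,10,n')$ do occur. Adding up the outcomes in each of the three cases gives the following.

{\em Corollary 1---}A player with three inputs has at least $12$ outcomes in total, and has exactly $12$ only if each measurement has four. In particular, in a BPQS with $|X|=|Y|=3$ and $|A|=|B|=4$, all $24$ outcomes occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Three inputs require two ebits---}Nonmaximally entangled states can produce BPQSs in which a player has three inputs \cite{Renner}, and there is such a game that no maximally entangled state wins perfectly \cite{Lalonde}. Nevertheless, none of these states is less entangled than the one used for the magic square, as measured by the R\'enyi entropy $-\log_2\tr\rho^2$.

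{\em Theorem 2---}If a player in a BPQS has three inputs, then the reduced state $\rho$ of either player satisfies
\begin{equation}
\label{purity}
\tr\rho^2\le\tfrac14.
\end{equation}
In particular, both local dimensions are at least four. If both equal four, then the state is maximally entangled, the nonzero effects of the player with three inputs have rank one, and unit vectors belonging to different measurements of that player have squared overlap $1/4$.

{\em Proof---}Every pure state in the support of the shared state has at least the same zeros, so it gives a BPQS with the same measurements. Since $\tr\rho^2$ is convex, it is enough to prove \eqref{purity} for pure states, whose two reduced states have equal purity.

Let Alice have three inputs, and refine her effects into effects of rank one. Every choice is still excluded. Bob's conditional states are now pure, and they give three decompositions
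\begin{equation}
\label{ens}
\rho=\sum_i\lambda_i|u_i\rangle\langle u_i|=\sum_j\mu_j|v_j\rangle\langle v_j|=\sum_k\nu_k|w_k\rangle\langle w_k|,
\end{equation}
with unit vectors and positive weights. Fix a choice and omit its labels. The operators in \eqref{F} satisfy $F_1u=F_2v=F_3w=0$. Put $\alpha=\langle u|F_3|u\rangle$, $\beta=\langle v|F_1|v\rangle$, and $\gamma=\langle w|F_2|w\rangle$. We have $\langle u|v\rangle=\langle u|F_3|v\rangle$, and similarly for the other pairs. The Cauchy-Schwarz inequality gives
\begin{equation}
\begin{aligned}
z_1&:=|\langle u|v\rangle|^2\le\alpha(1-\beta),\\
z_2&:=|\langle v|w\rangle|^2\le\beta(1-\gamma),\\
z_3&:=|\langle w|u\rangle|^2\le\gamma(1-\alpha).
\end{aligned}
\end{equation}
Let $e_1=z_1+z_2+z_3$, $e_2=z_1z_2+z_2z_3+z_3z_1$, and $e_3=z_1z_2z_3$. With $h=\alpha\beta\gamma+(1-\alpha)(1-\beta)(1-\gamma)$, these bounds imply $e_1\le1-h$ and $2\sqrt{e_3}\le h$. We thus recover the condition of Caves, Fuchs, and Schack \cite{CFS},
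\begin{equation}
\label{cfs}
e_1+2\sqrt{e_3}\le1.
\end{equation}

We need a consequence of \eqref{cfs} that can be averaged:
\begin{equation}
\label{tri}
4e_2\le e_1.
\end{equation}
This is a version of a known inequality for the squared cosines of the angles of a triangle. We prove it because we need its equality cases. If $e_1\le3/4$, then $4e_2\le\frac43e_1^2\le e_1$, with equality only if the $z_l$ are all $0$ or all $1/4$. If $e_1>3/4$, the arithmetic-geometric mean inequality gives $9\sqrt{e_3}\le\sqrt3\,e_1^{3/2}<2e_1^2$. Schur's inequality, $4e_1e_2\le e_1^3+9e_3$, then yields
\begin{equation}
4e_2\le e_1^2+9e_3/e_1\le e_1(e_1+2\sqrt{e_3})\le e_1.
\end{equation}
Here, equality requires $e_3=0$, $e_1=1$, and $e_2=1/4$, so the $z_l$ are $\frac12,\frac12,0$ in some order.

Now average \eqref{tri} with weights $\lambda_i\mu_j\nu_k$. By \eqref{ens}, each $z_l$ has mean $\tr\rho^2$. The mean of $z_1z_3$ is
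\begin{equation}
\sum_i\lambda_i\langle u_i|\rho|u_i\rangle^2\ge(\tr\rho^2)^2,
\end{equation}
and the same bound holds for the other two products. Hence $12(\tr\rho^2)^2\le3\tr\rho^2$, which is \eqref{purity}.

Let both local dimensions be four. By \eqref{purity}, every pure state in the support is maximally entangled. Every two-dimensional space of complex $4\times4$ matrices contains a nonzero singular matrix, so the support is one dimensional. Since $\rho=\id/4$, the two sides of \eqref{tri} have the same mean, and equality holds for every choice. Suppose that $|\langle u_i|v_j\rangle|^2=1/2$. Then each $w_k$ is orthogonal to $u_i$ or to $v_j$, so $\langle u_i|v_j\rangle=4\sum_k\nu_k\langle u_i|w_k\rangle\langle w_k|v_j\rangle=0$, a contradiction. By symmetry, the value $1/2$ never occurs. If $\langle u_i|v_j\rangle=0$, then $u_i$ is orthogonal to every $w_k$, which is also impossible. Therefore, all the $z_l$ equal $1/4$.

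Finally, any vector in the range of an effect occurs in some refinement of that effect. An effect of rank two or more has in its range a vector orthogonal to any given vector of another measurement, and we have just ruled this out. \finis

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Uniqueness of the magic-square correlation---}So far, the number of Bob's inputs was arbitrary. When he also has only three, there is a further inequality, which the magic square saturates.

{\em Lemma 1---}Consider a BPQS with $|X|=|Y|=3$ and a maximally entangled state. Let $u$ and $v$ be unit vectors in the ranges of $P_i$ and $Q_j$, with $g=\langle u|v\rangle\ge0$. Then $g\le1/2$. If $g=1/2$, then $Eu=Ev$ for every effect $E$ of Bob that is compatible with both $i$ and $j$. The same holds for any two measurements of either player.

{\em Proof---}Let $G_y$ be the sum of the effects of $y$ that are compatible with both $i$ and $j$. Every other effect of $y$ annihilates $u$ or $v$, so $\langle u|(\id-G_y)|v\rangle=0$. Assign each $k$ to one input $y$ that excludes $(i,j,k)$, and let $T_y$ be the sum of the $R_k$ assigned to $y$. Then $\sum_yT_y=\id$ and $T_yG_y=0$, whence $T_y\le\id-G_y$. It follows that
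\begin{align}
\langle u+v|T_y|u+v\rangle&\le\langle u+v|(\id-G_y)|u+v\rangle\nonumber\\
&=\langle u-v|(\id-G_y)|u-v\rangle.
\end{align}
Summing over Bob's three inputs and using $\|u\pm v\|^2=2\pm2g$,
\begin{equation}
\sum_y\langle u-v|G_y|u-v\rangle\le4-8g.
\end{equation}
Both claims follow because effects are positive. \finis

{\em Theorem 3---}Consider a BPQS with $|X|=|Y|=3$.

(a) If the state is maximally entangled, of any dimension, then each of the six measurements has at least four nonzero effects. If each has exactly four, then the correlation is the magic-square correlation, up to a relabeling of outputs.

(b) If the local dimensions are at most four, then, for any state and any numbers of outcomes, the correlation is the magic-square correlation, up to discarding zero effects, merging proportional effects, and relabeling outputs.

{\em Proof of (a)---}Let $\{Q_j\}$ have $n$ nonzero effects, and let $\hat Q_j\ge Q_j$ be the projector onto the range of $Q_j$. For a unit vector $u$ in the range of $P_i$, Lemma~1 gives $\|\hat Q_ju\|\le1/2$. Hence
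\begin{equation}
\label{four}
1=\sum_j\langle u|Q_j|u\rangle\le\sum_j\|\hat Q_ju\|^2\le n/4,
\end{equation}
and $n\ge4$. The same argument applies to every measurement.

Suppose that all six measurements have four nonzero effects. Equality in \eqref{four} gives $Q_ju=\hat Q_ju$ and $\|Q_ju\|=1/2$. The ranges of the $P_i$ span the space, so $Q_j=\hat Q_j$. Thus all the measurements are projective, and
\begin{equation}
\label{mum}
P_iQ_jP_i=\tfrac14P_i,\qquad Q_jP_iQ_j=\tfrac14Q_j,
\end{equation}
with the same relations for any two measurements of one player. Summing the second relation over $j$ and taking the trace gives $\tau(P_i)=1/4$.

The unit vector $v=2Q_ju$ has $\langle u|v\rangle=1/2$. By Lemma~1, every effect $E$ of Bob compatible with $i$ and $j$ satisfies
\begin{equation}
\label{two}
EP_i=2EQ_jP_i.
\end{equation}
Fix $E$ and a compatible $i$, and sum \eqref{two} over the $N$ outcomes $j$ compatible with $E$. The other outcomes have $EQ_j=0$, so $NEP_i=2EP_i$ and $N=2$. By symmetry, {\em every outcome is compatible with exactly two outcomes of each measurement of the other player}.

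Fix $y$, and regard its outcomes as the four vertices of a complete graph. Each outcome of Alice defines an edge, which joins the two outcomes compatible with it. Each input $x$ gives four edges that cover every vertex twice. They form a $4$-cycle or a doubled perfect matching, so their set is a union of perfect matchings. Edges of different inputs must meet, because $\sum_bP_iE_{b|y}Q_j=P_iQ_j\neq0$, where $E_{b|y}$ are the effects of $y$. Hence two inputs cannot use the same perfect matching. There are only three perfect matchings, so each $x$ uses exactly one, and all three are used. The same holds with the players exchanged.

Consequently, for each $(x,y)$ there are sign functions $s_{xy}(a)$ and $t_{xy}(b)$, each taking both values twice, such that $a$ and $b$ are compatible if and only if $s_{xy}(a)=t_{xy}(b)$. For fixed $y$, the three functions $t_{xy}$ split the four outcomes into pairs in the three possible ways. Their product is therefore a constant $\eta_y=\pm1$, and they identify the outcomes of $y$ with the four triples of signs whose product is $\eta_y$. Likewise, the outcomes of $x$ are the four triples whose product is a constant $\epsilon_x$.

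A deterministic assignment that avoids all the zeros is now a $3\times3$ table of signs with row products $\epsilon_x$ and column products $\eta_y$. Such a table exists whenever $\prod_x\epsilon_x=\prod_y\eta_y$, so these two products must differ. Reversing the signs of both $s_{xy}$ and $t_{xy}$ reverses $\epsilon_x$ and $\eta_y$. By such reversals, we can make all $\epsilon_x=+1$ and all $\eta_y=-1$. The zeros are then those of the magic-square correlation.

It remains to find the nonzero probabilities. Let $E$ be an effect of $y$ compatible with $i$, and take any $j$ compatible with $E$. Edges of different perfect matchings share exactly one vertex, so $P_iEQ_j=P_iQ_j$. By \eqref{two} and \eqref{mum}, $P_iEP_i=2P_iQ_jP_i=P_i/2$. Therefore, $\tau(P_iE)=1/8$, and similarly for Alice's other inputs. \finis

{\em Proof of (b)---}Apply Theorem~2 to each player. The state is a maximally entangled state of two ququarts, all nonzero effects have rank one, and vectors of different measurements of one player have overlap of modulus $1/2$. Discard zero effects and merge proportional effects within each measurement. The result is still a BPQS. By part (a), it is enough to show that every measurement is now an orthonormal basis.

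Let $u_i$, $v_j$, and $w_k$ be the unit vectors of Alice's effects, and let $f$ be the unit vector of any effect of Bob. Consider only those vectors of Alice that are compatible with $f$, and choose their phases so that their overlaps with $f$ are positive. Given two of them, $u_i$ and $v_j$, let $\theta$ be the phase factor with $\langle u_i|\theta v_j\rangle=1/2$. Lemma~1 gives $\langle f|u_i\rangle=\theta\langle f|v_j\rangle$, so $\theta=1$. Thus all these vectors have the same overlap $c>0$ with $f$, and any two from different measurements have overlap $1/2$.

Let $q$ be the sum of $\tr Q_j$ over the compatible $j$. We have
\begin{equation}
f=\sum_jQ_jf=c\sum_{j\ \mathrm{compatible}}(\tr Q_j)\,v_j.
\end{equation}
Inner products with $u_i$ and with $f$ give $c=cq/2$ and $1=c^2q$. Hence $q=2$ and $c^2=1/2$, and the same value $q=2$ is obtained for the other two measurements. It follows that the nonzero vectors $u_i-cf$, $v_j-cf$, and $w_k-cf$ span three mutually orthogonal subspaces of the three-dimensional space $f^\perp$. Each subspace is therefore a line.

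So the compatible $u_i$ lie in a plane $L_f$ that contains $f$. The sum of their effects is supported on $L_f$, is at most $\id$, and has trace $2$. It is thus the projector onto $L_f$, and all the remaining $u_i$ lie in $L_f^\perp$.

Suppose that two different vectors $u_i$ and $u_{i'}$ of this measurement are not orthogonal, and let $S$ be their span. For every $f$, they both lie in $L_f$ or both lie in $L_f^\perp$, so $L_f$ is $S$ or $S^\perp$. Then each vector of Bob lies in $S$ or in $S^\perp$. Each of his measurements must have vectors in both planes. Two vectors of different measurements are then orthogonal, contrary to Theorem~2. Hence $\{u_i\}$ is an orthonormal basis. The same argument applies to the other five measurements. \finis

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Qutrit-qutrit BPQS with four inputs---}A qutrit POVM may have any number of outcomes, so the result of Ref.~\cite{ZC} does not rule out a qutrit-qutrit BPQS with three inputs. Theorem~2 does. To attain four, we let Alice measure four mutually unbiased bases, as in Ref.~\cite{Renner}, and we reduce Bob's inputs from $81$ to $12$.

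{\em Theorem 4---}In a qutrit-qutrit BPQS, each player has at least four inputs. There is a qutrit-qutrit BPQS with $|X|=4$, $|Y|=12$, $|A|=3$, and $|B|=4$.

{\em Proof---}The first claim follows from Theorem~2, since a player with fewer than three inputs can repeat one. For the second, we use the Hesse configuration \cite{BBC}. Let $\omega$ be a primitive cube root of unity, and take all labels modulo $3$. To each point $z=(r,l)$ of the affine plane $\mathbb Z_3^2$, assign
\begin{equation}
|\sigma_z\rangle=\tfrac1{\sqrt2}\left(|r+1\rangle-\omega^l|r+2\rangle\right).
\end{equation}
To the vertical line $\ell$ with equation $r=c$, assign $|\phi_\ell\rangle=|c\rangle$. To the line $\ell$ with equation $l=\mu r+\nu$, assign
\begin{equation}
|\phi_\ell\rangle=\tfrac1{\sqrt3}\sum_{t=0}^2\omega^{\nu t-\mu t^2}|t\rangle.
\end{equation}
Substitution shows that $\langle\sigma_z|\phi_\ell\rangle=0$ if and only if $z\in\ell$, and that $|\langle\sigma_z|\sigma_{z'}\rangle|^2=1/4$ for $z\ne z'$. The four classes of parallel lines give four mutually unbiased bases, which are Alice's measurements. The operator $\sum_{z\in\ell}|\sigma_z\rangle\langle\sigma_z|$ is supported on the plane $\phi_\ell^\perp$. Its trace is $3$ and the trace of its square is $9/2$, so both eigenvalues are $3/2$. Hence
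\begin{equation}
\label{povm}
|\phi_\ell\rangle\langle\phi_\ell|+\tfrac23\sum_{z\in\ell}|\sigma_z\rangle\langle\sigma_z|=\id.
\end{equation}
Bob's inputs are the $12$ lines, and his measurement for $\ell$ consists of the four terms of \eqref{povm}. The state is maximally entangled.

A choice consists of one line from each class, say, $r=c$ and $l=\mu r+\nu_\mu$ for $\mu=0,1,2$. Three of these lines are always concurrent. Indeed, if two of the numbers $\mu c+\nu_\mu$ coincide, then the corresponding lines meet on the vertical one. Otherwise, the three numbers sum to zero, and so $\nu_0+\nu_1+\nu_2=0$. Then $\nu_\mu=\nu_0+\mu(\nu_1-\nu_0)$, and the three nonvertical lines pass through $(\nu_0-\nu_1,\nu_0)$.

Let $O$ be the common point. In the fourth class, take a line $\ell$ that is not the chosen one and does not contain $O$. The vector $\phi_\ell$ is orthogonal to the vector of the chosen line in that class. The three concurrent lines meet $\ell$ in three different points, so each $\sigma_z$ with $z\in\ell$ is also orthogonal to a chosen vector. Therefore, Bob's input $\ell$ excludes the choice. \finis

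%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em BPQSs and KS sets---}The $21$ rays used in Theorem~4 exhibit state-independent contextuality, but they are not a KS set \cite{BBC}. Their only orthonormal bases are the four mutually unbiased ones, so assigning $1$ to one ray of each basis and $0$ to all other rays satisfies the KS rules.

Theorem~1 and Corollary~1 of Ref.~\cite{Cabello25} state that Alice's conditional states in any BPQS form a KS set, and that a set like this one cannot produce a BPQS. In our strategy, her conditional states are exactly these $21$ rays, whether or not Bob's measurements are dilated to projective ones. The proof in Ref.~\cite{Cabello25} takes the states prepared by one of Bob's inputs to be mutually orthogonal. This was known to fail for nonmaximally entangled states \cite{Renner,ZC}. Theorem~4 shows that, once POVMs are allowed, the conclusion fails even for two maximally entangled qutrits.

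%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Open problems---}Among the BPQSs with the fewest inputs, the magic-square correlation has the fewest outcomes in total, the least entanglement, and the smallest dimension, and it is the only one in that dimension. Three questions are not settled here. First, Theorem~3 does not cover a state that is not maximally entangled and has local dimension larger than four. Any other BPQS with $|X|=|Y|=3$ and $|A|=|B|=4$ would need such a state. Second, Theorem~1 does not determine the least $n'$ when $m$ is $2$ or $3$. Third, the strategy of Theorem~4 minimizes $|X|$, but its product $|X|\times|Y|=48$ exceeds the value $45$ of Ref.~\cite{CabelloKS}. For qutrits with general measurements, our results raise the lower bound on this product from $9$ to $16$, and its minimum remains unknown.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

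\end{document}
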